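\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{assumptionS}{Assumption S}

\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\FF{{\mathbb F}}
\def\GG{{\mathbb G}}
\def\HH{{\mathbb H}}
\def\P{{\mathcal P}}
\def\A{{\mathcal A}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\M{{\mathcal M}}
\def\EE{{\mathcal E}}
\def\Res{{\mathsf R}}
\def\Law{{\mathrm{Law}}}

\title[Universality of weak equilibria]{Universality of weak equilibria in mean field games with common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A converse to the existence theorem of Carmona, Delarue and Lacker is proved for mean field games with common noise. It holds in every dimension $d\ge2$ for the basic model, with additive nondegenerate noises, quadratic control cost and smooth bounded rewards. On any time window inside the horizon, every nonempty compact convex set of joint laws of the common noise and a martingale bounded by one is exactly the set of equilibrium laws of some game, observed through a fixed statistic. Moreover, every countably generated filtration compatible with the common noise on that window is generated by the equilibrium of a game having only one weak solution. In particular, some games have no equilibrium adapted to any process with independent increments, so sunspots cannot replace weak solutions.
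\end{abstract}

\maketitle

\section{Introduction}

Mean field games were introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC} to describe Nash equilibria among many similar players. In the basic model with aggregate shocks, the state of player $i$ evolves in $\R^d$ according to
\[
dX^i_t=\alpha^i_t\,dt+dW^i_t+dB_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{X^j_t},
\]
where $B,W^1,\dots,W^N$ are independent Wiener processes, and the player maximizes
\[
\E\biggl[\int_0^T\Bigl(f(t,X^i_t,\mu^N_t)-\tfrac12|\alpha^i_t|^2\Bigr)dt+g(X^i_T,\mu^N_T)\biggr].
\]
For large $N$ one expects the idiosyncratic noises to average out, leaving a measure flow $(\mu_t)_{t\in[0,T]}$ adapted to the common noise $B$. Such a flow is a \emph{strong} solution of the mean field game (MFG). Carmona, Delarue and Lacker \cite{CDL} proved a general existence theorem, but only for \emph{weak} solutions, in which the flow may carry randomness besides $B$. The one requirement on this randomness is that $B$ remain a Wiener process in the enlarged filtration. Weak solutions were later found to describe the limits of approximate Nash equilibria, both open-loop \cite{La16} and closed-loop \cite{La20,LLF,Dj}.

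The existence proof is a compactness argument, and it does not say what the additional randomness is. One could hope that for smooth data it is of a simple kind. For instance, in dynamic games in discrete time, Harris, Reny and Robson \cite{HRR} restore existence by giving the players a public randomization device, or \emph{sunspot}. Does an extra Wiener or Poisson process play this role for mean field games? More generally, which sets of weak equilibria occur, and which filtrations do they need?

The goal of this paper is to answer these questions. Fix $d\ge2$ and a window $[a,b]\subset(0,T)$. We use only the model above, with $f$ and $g$ bounded together with all their derivatives, and with a strictly concave problem for each player. We show the following.
\begin{enumerate}
\item The set of equilibrium laws is always nonempty, convex and compact. Conversely, every nonempty convex compact set of joint laws of the common noise and a martingale bounded by one is exactly the set of equilibrium laws of some game. The martingale appears as the velocity of a fixed statistic of the population (Theorem \ref{th:sets}).
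\item Take any countably generated filtration on $[a,b]$ in which the common noise is a Wiener process. There is a game with exactly one weak solution, and its flow generates this filtration together with $B$ (Theorem \ref{th:filtrations}).
\item There is a game with no equilibrium in any filtration generated by a process with independent increments. Furthermore, no separable filtered probability space carries an equilibrium of every game (Section \ref{se:counterexamples}).
\end{enumerate}
Thus the arbitrary extensions allowed in \cite{CDL} are all needed inside the horizon, even for the most regular data. The common noise is responsible for this, since without it a deterministic equilibrium always exists.

The proof has two parts. An optimal control is a forecast of future marginal rewards, so the displacement of a group of players is a time integral of forecasts. We first arrange that such integrals can be read from $\mu_t$, and we call them \emph{registers}. One coordinate holds three exact registers. The tails of a second coordinate hold infinitely many approximate ones. Two exact registers form a self-fulfilling loop, in which any random variable $\xi\in[-1,1]$ revealed by time $b$ is an equilibrium outcome.

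The second part removes the unwanted outcomes. Before time $a$, the population records by how much its own forecasts violate the constraints that define the target set. If this defect $\delta$ is positive, the loop is replaced by an instruction to follow a functional of $B$. Functionals of $B$ are dense among all outcomes, in a sense that accounts for the filtration, so the instruction can be chosen to violate the constraints by less than $\delta$. This is inconsistent unless $\delta=0$. The argument is a stochastic relative of Robbins' proof \cite{Ro} that every nonempty closed subset of a ball is a fixed point set. There, one pushes toward a point of the set. Here the set may contain no strong solution to push toward, and we push along a path of approximations instead.

Converses of this type are known for exchange economies, by Mas-Colell \cite{MC}, and for finite games, by Datta \cite{Da}, Levy \cite{Le}, and Vigeral and Viossat \cite{VV}. Keisler and Sun \cite{KS} showed that rich spaces of \emph{players} are necessary in static large games. We know of no earlier result of this kind for mean field games with common noise. Strong solutions have been obtained under structural assumptions, such as monotonicity \cite{CDL,Ah,CDLL,BHYY}, translation invariance \cite{LW} and submodularity \cite{Di}, and for a modified conditioning \cite{TW}. The game without a strong solution in \cite[Section 5]{CDL} inherits this property from a stochastic differential equation with a non-Lipschitz volatility. Lacker \cite{La16} found weak equilibria that are not mixtures of strong ones, in a game which also has strong equilibria. Our tools include the adapted functions of Hoover and Keisler \cite{HK} and an example of Tsirelson; they are credited where they are used. The games are built for the purpose, and we make no claim about generic data, about $d=1$, or about the torus.

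The paper is organized as follows. Section \ref{se:results} gives the definitions and the main theorems. Section \ref{se:registers} constructs the registers, and Section \ref{se:selection} uses them to select equilibria by moment constraints. The main theorems are proved in Section \ref{se:proofs}. Section \ref{se:counterexamples} treats sunspots and finite-player games. Two lemmas are proved in the appendices.

\section{Weak equilibria and main results}\label{se:results}

\subsection{General set-up and standing assumption}
Fix $d\ge2$ and $0<a<b<T$. Equip the space $\P^1(\R^n)$ of laws with a first moment with the Wasserstein distance $\mathcal W_1$. Write $m(\mu)$ for the mean of $\mu$ and $\mu^k$ for its $k$th marginal.

A function $\phi(z,\mu)$ of a Euclidean variable, which may include time, and of $\mu\in\P^1(\R^n)$ is called \emph{smooth} if it is bounded and has bounded continuous derivatives of all orders. Here one may differentiate in $z$, take the derivative $D_\mu\phi(z,\mu,v)=\partial_v\frac{\delta\phi}{\delta\mu}(z,\mu,v)$, and differentiate in the new variables $v$. Let $\|\phi\|_j$ be the largest supremum norm of a derivative of order at most $j$. Smooth functions are Lipschitz. We use two elementary facts.
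\begin{enumerate}
\item[(F.1)] If $\psi\in C^\infty_b$, then $\psi(z,m(\mu))$ and $\int\psi(z,x-m(\mu))\mu(dx)$ are smooth. Smoothness is preserved by applying a $C^\infty$ function to finitely many smooth functions, and by substituting a smooth function or $m(\mu)$ for a Euclidean variable.
\item[(F.2)] If $\phi_1,\phi_2,\dots$ are smooth and $|\epsilon_j|\,\|\phi_j\|_j\le2^{-j}$, then $\sum_j\epsilon_j\phi_j$ is smooth.
\end{enumerate}

A \emph{standard game} is a triple $(\lambda,f,g)$ satisfying the following.

\begin{assumptionS}
The initial law $\lambda$ on $\R^d$ has a finite second moment. The rewards $f(t,x,\mu)$ and $g(x,\mu)$ are smooth, and $T^2\|D^2_xf\|_\infty+T\|D^2_xg\|_\infty\le1/2$ in operator norm.
\end{assumptionS}

Standard games satisfy Assumption A of \cite{CDL} with $p=1$ and $p'=2$. By \cite[Theorem 3.2]{CDL}, each of them has a weak MFG solution.

\subsection{Equilibria over a basis}
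A \emph{basis} is a probability space with a filtration $\GG=(\G_t)_{t\in[0,T]}$ satisfying the usual conditions and a $d$-dimensional $\GG$-Wiener process $B$. It represents public information. We write
\[
\E_t:=\E[\,\cdot\,|\,\G_t],\qquad \beta:=(B_t-B_a)_{t\in[a,b]},
\]
and we take c\`adl\`ag versions of martingales. We adjoin an independent initial state $X_0\sim\lambda$ and an independent Wiener process $W$ by forming a product space. Let $\FF=(\F_t)$ be the usual augmentation of $\G_t\vee\sigma(X_0,W_s:s\le t)$. A \emph{control} is a square integrable $\FF$-progressive process $\alpha$, and its state is $X_t=X_0+\int_0^t\alpha_sds+W_t+B_t$.

\begin{definition}[Equilibrium]
An \emph{equilibrium} over a basis is a continuous $\GG$-adapted flow $\mu$ in $\P^1(\R^d)$, with a control $\alpha$, such that $\mu_t=\Law(X_t\,|\,\G_T)$ for all $t$ and $\alpha$ maximizes
\[
J(\alpha):=\E\biggl[\int_0^T\Bigl(f(t,X_t,\mu_t)-\tfrac12|\alpha_t|^2\Bigr)dt+g(X_T,\mu_T)\biggr]
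\]
with $\mu$ held fixed.
\end{definition}

We study equilibria through the equation
\begin{equation}\label{eq:pontryagin}
\alpha_t=\E\biggl[\int_t^T\Phi_s(X_s,\mu_s)\,ds+\Psi(X_T,\mu_T)\,\Big|\,\F_t\biggr],\qquad\mu_t=\Law(X_t\,|\,\G_T).
\end{equation}
The \emph{forces} $\Phi$ and $\Psi$ may be random, with $\Phi$ being $\GG$-progressive and $\Psi$ being $\G_T$-measurable. The \emph{equation in coordinate $k$} is the scalar version of \eqref{eq:pontryagin}, driven by $(X^k_0,W^k,B^k)$ in the same filtration. We denote its flow by $\nu$.

\begin{lemma}\label{le:contraction}
Suppose the forces are bounded and $\ell$-Lipschitz for $|x-x'|+\mathcal W_1(\mu,\mu')$, with $2\ell T(1+T)<1$. Then \eqref{eq:pontryagin} has a unique solution. The same holds in a single coordinate.
\end{lemma}

\begin{proof}
Let $\|\alpha\|$ be the essential supremum in $t$ of $\E|\alpha_t|$. For two controls we have $\E\,\mathcal W_1(\mu_t,\mu'_t)\le\E|X_t-X'_t|\le T\|\alpha-\alpha'\|$. Hence the right side of \eqref{eq:pontryagin} is a contraction with constant $2\ell T(1+T)$.
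\end{proof}

The next lemma is proved in Appendix \ref{ap:weak}, where the definition of a weak MFG solution is recalled.

\begin{lemma}\label{le:weak}
Consider a standard game.
\begin{enumerate}
\item The equilibria over a basis are the solutions of \eqref{eq:pontryagin} with $\Phi=D_xf$ and $\Psi=D_xg$. The flow of an equilibrium determines its control.
\item Every weak MFG solution is an equilibrium over the basis that it generates. Every equilibrium over any basis defines a weak MFG solution with the same $(B,W,\mu,\alpha,X)$.
\item The weak MFG solutions are unchanged if controls are restricted to a closed ball about $0$ of radius at least $T\|D_xf\|_\infty+\|D_xg\|_\infty$.
\end{enumerate}
\end{lemma}

\subsection{Main results}
Let $\M$ be the set of laws on $C([a,b];\R^{d+1})$ of processes
\[
\Bigl(\beta_t,\ \int_a^tM_s\,ds\Bigr)_{t\in[a,b]},
\]
where, in some common filtration, $\beta$ is a Wiener process with $\beta_a=0$ and $M$ is a c\`adl\`ag martingale with values in $[-1,1]$. It carries the topology of weak convergence.

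\begin{theorem}\label{th:sets}
There are an initial law $\lambda$ and a smooth function $S(t,\mu)$, depending only on $(d,a,b,T)$, such that the following are equivalent for $K\subset\M$.
\begin{enumerate}
\item $K$ is nonempty, convex and compact.
\item There is a standard game $(\lambda,f,g)$ for which $K$ is the set of laws of
\begin{equation}\label{eq:observable}
\bigl(B_t-B_a,\ S(t,\mu_t)-S(a,\mu_a)\bigr)_{t\in[a,b]}
\end{equation}
under all weak MFG solutions.
\end{enumerate}
\end{theorem}

For the second theorem, let $(\EE_t)_{t\in[a,b]}$ be a filtration on a probability space, and let $\beta$ be a $d$-dimensional $(\EE_t)$-Wiener process with $\beta_a=0$. Adjoin Brownian increments on $[0,a]$ and $[b,T]$, independent of $\EE_b$, to obtain a Wiener process $B$ with $B_t-B_a=\beta_t$ on $[a,b]$. Let $\HH$ be the usual augmentation of
\[
\F^B_t\quad(t<a),\qquad\qquad\F^B_t\vee\EE_{t\wedge b}\quad(t\ge a).
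\]
We call this the \emph{basis associated with} $(\EE_t)$. Write $\FF^\mu$ for the usual augmentation of the filtration of a flow $\mu$. A filtration is \emph{immersed} in a larger one if its martingales remain martingales in the larger one.

\begin{theorem}\label{th:filtrations}
Suppose $\EE_b$ is countably generated up to null sets. Then there is a standard game $(\lambda,f,g)$ with the following properties.
\begin{enumerate}
\item It has exactly one weak MFG solution in law.
\item This solution is realized by an equilibrium over the associated basis, and $\FF^\mu=\HH$.
\item For every equilibrium over any basis, $\FF^\mu$ is immersed in $\GG$.
\end{enumerate}
\end{theorem}

\section{Recording forecasts in the population}\label{se:registers}

\subsection{Set-up}
The Brownian scaling $(t,x)\mapsto(c^2t,cx)$, with $f$ multiplied by $c^{-2}$ and $S$ by $c^2$, preserves Assumption S and both theorems. We may therefore take $T$ as small as we wish. After this reduction, the coordinates of $X_0$ are independent with density
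\[
\rho(x):=\frac1{\pi\cosh x}.
\]

For a bounded $\GG$-progressive process $F$ and a bounded $\G_T$-measurable variable $G$, define the \emph{response}
\[
\Res_t(F,G):=\int_0^t\E_s\biggl[\int_s^TF_u\,du+G\biggr]ds.
\]
This is the displacement caused by spatially constant forces $F$ and $G$. If $h\in C^\infty([0,T])$ and $h(T)=h'(T)=0$, then
\begin{align}
\Res_T\bigl(\tfrac12h''\,\Res(0,G),\,0\bigr)&=\int_0^Th(t)\,\E_t[G]\,dt,\label{eq:observer}\\
\Res_T\bigl(-(he^{-t/2})'e^{t/2}\sin B^k_t,\,0\bigr)&=\int_0^Th(t)\sin B^k_t\,dt,\label{eq:sine}
\end{align}
and likewise for the cosine. Indeed, with $I_t=\Res_t(0,G)=\int_0^t\E_s[G]ds$ we have $\E_t\int_t^Th''(s)I_sds=-h'(t)I_t+h(t)\E_t[G]$, and integration by parts gives \eqref{eq:observer}. Identity \eqref{eq:sine} holds because $e^{t/2}\sin B^k_t$ is a martingale.

\subsection{Three exact registers}

\begin{lemma}\label{le:exact}
There are constants $r_0\in(0,1]$ and $\ell\ge1$, smooth $\R^3$-valued functions $\hat r(t,\nu)$ and $U(t,x,\nu)$, and smooth real functions $f_0(t,x,\nu)$ and $g_0(t,x,\nu)$, defined for $(t,x,\nu)\in[0,1]\times\R\times\P^1(\R)$, with the following property. Suppose
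\begin{equation}\label{eq:smallT}
2T\le r_0,\qquad2\ell T(1+T)<1.
\end{equation}
Let $F$ be $\GG$-progressive and $G$ be $\G_T$-measurable, both with values in $[-1,1]^3$. Then the forces
\[
\Phi_t=\partial_x(f_0+F_t\cdot U)(t,\cdot,\cdot),\qquad\Psi=\partial_x(g_0+G\cdot U)(T,\cdot,\cdot)
\]
are $\ell$-Lipschitz, and the solution of the equation in coordinate $1$ satisfies
\[
m(\nu_t)=B^1_t,\qquad\hat r(t,\nu_t)=\Res_t(F,G).
\]
\end{lemma}

\begin{proof}
\textit{First step: A family of densities.}
Let $\Theta_t$ be the increasing diffeomorphism of $\R$ that carries $\rho$ to the law of $X^1_0+W^1_t$. Choose linearly independent even functions $\psi_1,\psi_2,\psi_3\in C^\infty_c(\R)$. For $t\in[0,1]$ and $r$ in a neighborhood $O$ of $0$ in $\R^3$, the map
\[
\Theta_{t,r}:=\Theta_t+\sum_{i=1}^3r_i\psi_i'
\]
is an odd increasing diffeomorphism. It carries $\rho$ to an even density $\rho_{t,r}$. At $(t,r)=(0,0)$, the Jacobian of $r\mapsto(\int\psi_i\rho_{t,r})_i$ is the invertible Gram matrix $(\int\psi_i'\psi_j'\rho)_{ij}$. The inverse function theorem and a cutoff give $r_0\in(0,1]$ and a $C^\infty$ map $\jmath$, with values in a compact subset of $O$, such that $\jmath(t,(\int\psi_i\rho_{t,r})_i)=r$ whenever $t\le r_0$ and $\max_i|r_i|\le r_0$. Set
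\[
\hat r(t,\nu):=\jmath\Bigl(t,\Bigl(\int\psi_i(x-m(\nu))\,\nu(dx)\Bigr)_i\Bigr).
\]

As in Nelson's stochastic mechanics \cite{Ne}, we split the drift into a transport velocity and half the score. Define functions of $(t,r,x)$ by
\begin{gather*}
u_0:=(\partial_t\Theta_t)\circ\Theta_{t,r}^{-1},\qquad u_i:=\psi_i'\circ\Theta_{t,r}^{-1},\qquad\sigma:=\tfrac12\partial_x\log\rho_{t,r},\\
w:=u_0+\sigma,\qquad q:=\partial_tw+w\,\partial_xw+\tfrac12\partial_x^2w,
\end{gather*}
and put $u=(u_1,u_2,u_3)$. The heat equation gives $w=0$ when $r=0$. Since $\Theta_{t,r}=\Theta_t$ outside a compact set, the functions $u$, $w$ and $q$ vanish for $x$ outside a fixed compact set. They are odd in $x$, so they have compactly supported primitives. Let $U$, $g_0$ and $f_0$ be these primitives of $u$, $w$ and $-q$, evaluated at $(t,\hat r(t,\nu),x-m(\nu))$. They are smooth by (F.1), and this provides $\ell$.

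\textit{Second step: Three identities.}
The continuity equations in $t$ and $r_i$ read
\begin{equation}\label{eq:continuity}
\partial_t\rho_{t,r}+\partial_x(w\rho_{t,r})=\tfrac12\partial^2_x\rho_{t,r},\qquad\partial_{r_i}\rho_{t,r}+\partial_x(u_i\rho_{t,r})=0.
\end{equation}
Differentiating $u_i\circ\Theta_{t,r}=\psi'_i$ in $r_j$ gives
\begin{equation}\label{eq:quadratic}
\partial_{r_j}u_i+u_j\,\partial_xu_i=0,\qquad i,j=1,2,3.
\end{equation}
In the same way, $\partial_tu_i+u_0\partial_xu_i=0$ and $\partial_{r_i}u_0+u_i\partial_xu_0=0$. Dividing the second equation of \eqref{eq:continuity} by $\rho_{t,r}$ and differentiating in $x$ gives $\partial_{r_i}\sigma+\partial_x(u_i\sigma)+\frac12\partial_x^2u_i=0$. The sum of these three relations is
\begin{equation}\label{eq:linear}
\partial_tu_i+\partial_{r_i}w+\partial_x(u_iw)+\tfrac12\partial^2_xu_i=0.
\end{equation}

\textit{Third step: The solution.}
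Let $y_t=\E_t[\int_t^TF_sds+G]$ and $r_t=\int_0^ty_sds=\Res_t(F,G)$. The coordinates of $r_t$ are bounded by $2T\le r_0$. Solve the Lipschitz equation
\[
d\bar X_t=\alpha_t\,dt+dW^1_t,\qquad\alpha_t:=(w+y_t\cdot u)(t,r_t,\bar X_t),\qquad\bar X_0=X^1_0.
\]
By \eqref{eq:continuity}, $\rho_{t,r_t}$ solves the Fokker--Planck equation of $\bar X$ given $\G_T$. The drift is bounded and Lipschitz in $x$, so $\rho_{t,r_t}$ is the conditional density of $\bar X_t$. The conditional law $\nu_t$ of $\bar X_t+B^1_t$ therefore satisfies $m(\nu_t)=B^1_t$ and $\hat r(t,\nu_t)=r_t$.

The bounded martingale $N_t=y_t+\int_0^tF_sds$ is independent of $W$, so their covariation vanishes. In It\^o's formula for $\alpha$, the terms quadratic in $y$ cancel by \eqref{eq:quadratic}, and the terms linear in $y$ cancel by \eqref{eq:linear}. What remains is
\[
d\alpha_t=(q-F_t\cdot u)\,dt+u\cdot dN_t+\partial_x(w+y_t\cdot u)\,dW^1_t,\qquad\alpha_T=w+G\cdot u.
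\]
Thus $\alpha$ solves the equation in coordinate $1$. It is the only solution, by Lemma \ref{le:contraction}.
\end{proof}

From now on we assume \eqref{eq:smallT}. In particular $T\le1/2$.

\subsection{Adapted functionals}
We now describe what the other registers must compute. The following is a variant of the adapted functions of Hoover and Keisler \cite{HK}. Fix a countable set $\mathcal D\subset C_c^\infty((a,b))$ which is dense in $L^2(a,b)$. Let $\Gamma_1,\Gamma_2,\dots$ list the real and imaginary parts of
\[
\int_a^b\!\!\int_a^bh(s)\tilde h(t)\,e^{\mathrm i(B^k_s-B^k_t)}\,ds\,dt,\qquad h,\tilde h\in\mathcal D,\quad k\le d.
\]
These are bounded continuous functions of $\beta$. They determine $e^{\mathrm i\beta^k_s}$ for all $s$ and $k$, and hence the continuous path $\beta$. So they generate $\sigma(\beta)$.

\begin{definition}
The class $\A$ of \emph{adapted functionals} is the smallest class of expressions that contains the symbol $\xi$ and each $\Gamma_i$, and is closed under the operations
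\[
(Z_1,\dots,Z_n)\mapsto\phi(Z_1,\dots,Z_n),\ \ \phi\in C^\infty(\R^n),\qquad Z\mapsto\int_a^bh(t)\,\E_t[Z]\,dt,\ \ h\in\mathcal D.
\]
The countable subclass $\A_0$ is obtained by allowing only polynomials $\phi$ with rational coefficients.
\end{definition}

An \emph{input} over a basis is a $\G_T$-measurable variable $\xi$ with $|\xi|\le2$. Each $Z\in\A$ then has a value $Z(\xi)$. By induction, there is a constant $C_Z$, independent of the basis, such that
\begin{equation}\label{eq:lipschitz}
|Z(\xi)|\le C_Z,\qquad\E_a|Z(\xi)-Z(\xi')|\le C_Z\,\E_a|\xi-\xi'|.
\end{equation}
If $\xi$ is a function of $\beta$, then $Z(\xi)$ is a function of $\beta$ that does not depend on the basis. In particular, it is independent of $\G_a$.

\subsection{Infinitely many approximate registers}

\begin{lemma}\label{le:machine}
Let $Z_n\in\A$ and $\eta_n>0$ for $n\ge1$. There are smooth functions $f_2(t,p,x,\nu)$, $g_2(\xi,x,\nu)$, $V_n(\xi,\nu)$ and $I_n(t,\nu)$, where $p\in\R^d$, $\xi,x\in\R$ and $\nu\in\P^1(\R)$, with the following properties. The derivatives $\partial_xf_2$ and $\partial_xg_2$ are $1$-Lipschitz in $(x,\nu)$. Take any basis, any input $\xi$ and any continuous $\GG$-adapted process $p$, and solve the equation in coordinate $2$ with forces $\partial_xf_2(t,p_t,\cdot,\cdot)$ and $\partial_xg_2(\xi,\cdot,\cdot)$. Then $m(\nu_t)=B^2_t$. If $p=B$, then almost surely, for all $n$ and $t$,
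\begin{equation}\label{eq:machine}
|V_n(\xi,\nu_T)-Z_n(\xi)|\le\eta_n,\qquad\Bigl|I_n(t,\nu_t)-\int_0^t\E_s[Z_n(\xi)]\,ds\Bigr|\le\eta_n.
\end{equation}
\end{lemma}

\begin{proof}
\textit{First step: The form of the rewards.}
Fix an even function $H\in C_c^\infty(\R)$, supported in $\{1/3<|x|<2\}$, with $H'=1$ on $[1/2,3/2]$. Fix $\theta\in C^\infty_c((-1,1))$ with $\frac2\pi\int\theta(x)e^{-x}dx=1$, and a function $\mathrm{Log}\in C_b^\infty(\R)$ equal to $\log$ on $[1/3,3]$. We take
\begin{align*}
f_2(t,p,x,\nu)&:=\sum_{j\ge1}\epsilon_jF_j(t,p,\nu)\,H\Bigl(\frac{x-m(\nu)}{L_j}\Bigr),\\
g_2(\xi,x,\nu)&:=\sum_{j\ge1}\epsilon_jG_j(\xi,\nu)\,H\Bigl(\frac{x-m(\nu)}{L_j}\Bigr),
\end{align*}
with $L_1\ge16$ and $L_{j+1}\ge6L_j$, so that the terms have disjoint supports in $x$. The $j$th register is read by the smooth function
\[
z_j(t,\nu):=\frac{L_j}{\epsilon_j}\,\mathrm{Log}\Bigl(e^{L_j-t/2}\int\theta(x-m(\nu)-L_j)\,\nu(dx)\Bigr).
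\]

The data are chosen recursively. At stage $j$ we are given smooth functions $F_j$, $G_j$ and a tolerance, all of which may depend on earlier stages. We first choose $\epsilon_j>0$ so small that the following hold for every $L_j\ge16$. The $j$th terms of the two series have $\|\cdot\|_j\le2^{-j}$. Their $x$-derivatives are bounded by $2^{-j}$ and are $2^{-j}$-Lipschitz in $(x,\nu)$, also when $F_j$ and $G_j$ are replaced by constants bounded by their supremum norms. Then $f_2$ and $g_2$ are smooth, and the forces are bounded by $1$ and $1$-Lipschitz.

Let $(\alpha,\nu)$ be the solution in the statement. Put $\varphi^j_t=F_j(t,p_t,\nu_t)$ and $\gamma^j=G_j(\xi,\nu_T)$. We show below that, whatever the other choices are,
\begin{equation}\label{eq:reading}
\sup_t|z_j(t,\nu_t)-\Res_t(\varphi^j,\gamma^j)|\le CL_je^{-2L_j}/\epsilon_j\quad\text{a.s.},
\end{equation}
where $C$ depends only on $\theta$ and $\mathrm{Log}$. We finish stage $j$ by taking $L_j$ so large that this bound is below the given tolerance.

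\textit{Second step: The mean.}
Freeze the coefficients $\varphi^j$ and $\gamma^j$. Then $\alpha$ is the unique solution of the frozen equation. Consider also the frozen equation with $m(\nu)$ replaced by $B^2_t$. Its forces are odd functions of $x-B^2_t$. By uniqueness, its solution changes sign under the measure-preserving map $(X_0,W)\mapsto(-X_0,-W)$. Its state therefore has conditional mean $B^2_t$, so it also solves the first equation. Hence $m(\nu_t)=B^2_t$.

\textit{Third step: Proof of \eqref{eq:reading}.}
Write $L=L_j$, $c=\epsilon_j/L$ and $r_t=\Res_t(\varphi^j,\gamma^j)=\int_0^ty_sds$. Compare
\[
\bar X_t:=X^2_0+W^2_t+\int_0^t\alpha_s\,ds\qquad\text{and}\qquad\tilde X_t:=X^2_0+W^2_t+cr_t.
\]
Both $|\int_0^t\alpha_sds|$ and $|cr_t|$ are at most $T(1+T)\le1$. Let
\[
A:=\{|X^2_0-L|\le L/4\},\qquad A':=\{\textstyle\sup_t|W^2_t|>L/8\},
\]
so that $P(A')\le4e^{-L^2/64}$. On $A\setminus A'$ the path $\bar X$ stays in $[L/2,3L/2]$, where the forces equal $c\varphi^j$ and $c\gamma^j$. Hence $|\alpha_t-cy_t|\le4P(A'|\F_t)$ on $A$. As $W$ is independent of $\G_T$, it follows that
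\[
\E\bigl[1_A|\bar X_t-\tilde X_t|\,\big|\,\G_T\bigr]\le4T\,P(A').
\]
Outside $A\cup A'$, both $\theta(\bar X_t-L)$ and $\theta(\tilde X_t-L)$ vanish. So the conditional expectations of these two variables given $\G_T$ differ by $O(e^{-L^2/64})$. Since $|\rho(x)-\frac2\pi e^{-x}|\le e^{-3x}$ on $\R$, we also have
\[
\E[\theta(\tilde X_t-L)\,|\,\G_T]=\int\theta(x)\,\E[\rho(x+L-cr_t-W^2_t)\,|\,\G_T]\,dx=e^{-L+t/2+cr_t}+O(e^{-3L}).
\]
By the second step, the argument of $\mathrm{Log}$ in $z_j(t,\nu_t)$ is therefore $e^{cr_t}+O(e^{-2L})$. This proves the bound for each $t$, and \eqref{eq:reading} follows by continuity.

\textit{Fourth step: Choice of $F_j$ and $G_j$.}
Let $p=B$. Call a quantity \emph{computable} if, at any stage and for any $\eta>0$, finitely many further stages produce a smooth $V$ such that $V(\xi,\nu_T)$ is within $\eta$ of it. This must hold almost surely, for all bases, all inputs and all later choices.

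The input $\xi$ is computable. A $C^\infty$ function of bounded computable quantities is computable. By \eqref{eq:sine} and \eqref{eq:reading}, one register with $F_j=-(he^{-t/2})'e^{t/2}\sin p_k$ and $G_j=0$ computes $\int h\sin B^k\,dt$, and similarly for the cosine. Each $\Gamma_i$ is a polynomial in such integrals, so it is computable.

Suppose that $V$ approximates $Z(\xi)$ within $\eta$. Add a register $j$ with $F_j=0$, $G_j=V$ and tolerance $\eta$. Then
\begin{equation}\label{eq:forecast}
\sup_t\Bigl|z_j(t,\nu_t)-\int_0^t\E_s[Z(\xi)]\,ds\Bigr|\le2\eta.
\end{equation}
Add another with $F_{j+1}=\frac12h''z_j$, $G_{j+1}=0$ and tolerance $\eta$. By \eqref{eq:observer}, $z_{j+1}(T,\nu_T)$ is within $(1+\|h''\|_\infty)\eta$ of $\int h\,\E_t[Z(\xi)]dt$. By induction, every adapted functional is computable. Treating $Z_1,Z_2,\dots$ in turn yields the $V_n$, and \eqref{eq:forecast} yields the $I_n$.
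\end{proof}

\section{Selection of equilibria}\label{se:selection}

Fix a $1$-Lipschitz function $\tau\in C^\infty_b(\R)$ with $|\tau|\le2$, such that $\tau(x)=x$ for $|x|\le1$ and $|\tau(x)|<|x|$ for $|x|>1$. Fix nonnegative $h_0,h_1\in C^\infty([0,T])$, positive exactly on $[0,a)$ and on $(b,T)$ respectively, with $h_0\le1$, $\int h_1=1$ and $h_1'(T)=0$. Set $\epsilon=(2+\|h_1''\|_\infty)^{-1}$ and
\[
(R_1,R_2,R_3)(t,\mu):=\epsilon^{-1}\hat r(t,\mu^1),\qquad S:=R_1,\qquad\Xi(\mu):=\tau(R_2(T,\mu)).
\]
An input $\xi$ is \emph{admissible} if it is $\G_b$-measurable and $|\xi|\le1$. The main result of this section says that any feasible system of moment constraints can be enforced.

\begin{theorem}\label{th:selection}
Let $Z_j\in\A_0$ and $c_j\in\R$ for $j\ge1$. Suppose that some admissible input $\xi^\star$, over some basis, satisfies $\E[Z_j(\xi^\star)]\le c_j$ for all $j$. Then there is a standard game such that, over every basis, the map $\mu\mapsto\xi:=\Xi(\mu_T)$ is a bijection from the equilibria onto the admissible inputs satisfying
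\begin{equation}\label{eq:constraints}
\int_0^t\E_s[Z_j(\xi)]\,ds\le c_jt,\qquad t\in[0,a],\ j\ge1.
\end{equation}
In every equilibrium and for all $t\in[0,T]$, we have $m(\mu_t)=B_t$ and $S(t,\mu_t)=\int_0^t\E_s[\xi]ds$, and $\int_0^t\E_s[Z_j(\xi)]ds$ is almost surely a measurable function of $\mu_t$.
\end{theorem}

\subsection{Strategy}
The first exact register forecasts a terminal reward $\zeta$. The second observes the first and produces $\xi$. If $\zeta=\xi$, the loop sustains exactly the admissible inputs. The third register stores the defect $\delta$ in \eqref{eq:constraints}. When $\delta>0$, we mix into $\zeta$ a small multiple of an instruction depending on $\beta$. However small the multiple, it forces $\xi$ to follow the instruction, and this is what allows the data to be smooth. The instructions come from the next lemma, proved in Appendix \ref{ap:density}.

\begin{lemma}\label{le:density}
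Let $\xi^\star$ be an admissible input over some basis. There are variables $Y_l$, each a $C^\infty$ function of finitely many $\Gamma_i$ with values in $[-1,1]$, such that
\[
\E|Y_{l+1}-Y_l|\to0\qquad\text{and}\qquad\E[Z(Y_l)]\to\E[Z(\xi^\star)]\quad\text{for all }Z\in\A_0.
\]
\end{lemma}

\subsection{Construction of the game}
Replace each $Z_j$ by a small positive multiple of $Z_j-c_j$. We may then assume that $c_j=0$ and that \eqref{eq:lipschitz} holds with $C_{Z_j}=1$. We may also assume that each $Z_j$ occurs infinitely often in the list. Take $Y_l$ from Lemma \ref{le:density} and set
\[
o_l:=\E|Y_{l+1}-Y_l|+\frac1l,\qquad e_l:=o_l+\sum_{j\ge1}2^{-j}\bigl(\E[Z_j(Y_l)]\bigr)^+.
\]
Then $e_l\to0$ by dominated convergence. Let $\delta_0=\delta_1=\infty$ and $\delta_{l+1}=1/l+\sup_{n\ge l}e_n$ for $l\ge1$. These finite thresholds decrease strictly to $0$. For $l\ge1$, choose $\vartheta_l\in C^\infty_b(\R)$ with values in $[0,1]$, positive exactly on $(\delta_{l+1},\delta_{l-1})$.

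Apply Lemma \ref{le:machine} to the list consisting of the $Z_j$, with tolerance $1/j$, and the $Y_l$, with tolerance $1/l$. We keep $f_2$ and $g_2$, the functions $I_j$ attached to $Z_j$, and the functions $V_l$ attached to $Y_l$. After composing with $\tau$, we have $|V_l|\le2$. Choose $\kappa\in C^\infty_b(\R)$, positive on $(0,\infty)$, with $0\le\kappa(x)\le x^+\wedge1$. Define
\begin{align*}
D(t,\mu)&:=\sum_{j\ge1}\gamma_j\,\kappa\bigl(I_j(t,\mu^2)-1/j\bigr),\\
\zeta(\mu)&:=\Xi(\mu)+\sum_{l\ge1}\gamma_l\,\vartheta_l(R_3(T,\mu))\bigl(V_l(\Xi(\mu),\mu^2)-\Xi(\mu)\bigr),
\end{align*}
where the constants $\gamma_j\in(0,2^{-j}]$ are small enough for (F.2) to apply to both series. Then $0\le D\le1$ and $|\zeta|\le2$. Hence
\[
F(t,\mu):=\epsilon\bigl(0,\ \tfrac12h_1''(t)\,\tau(R_1(t,\mu)),\ h_0(t)D(t,\mu)\bigr),\qquad G(\mu):=\epsilon\bigl(\zeta(\mu),0,0\bigr)
\]
take values in $[-1,1]^3$. The rewards are
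\begin{align*}
f(t,x,\mu)&:=f_0(t,x_1,\mu^1)+F(t,\mu)\cdot U(t,x_1,\mu^1)+f_2(t,m(\mu),x_2,\mu^2),\\
g(x,\mu)&:=g_0(T,x_1,\mu^1)+G(\mu)\cdot U(T,x_1,\mu^1)+g_2(\Xi(\mu),x_2,\mu^2).
\end{align*}
They are smooth. Their Hessians in $x$ are diagonal with entries bounded by $\ell$, so Assumption S follows from \eqref{eq:smallT}.

\subsection{Proof of Theorem \ref{th:selection}}
\textit{First step: The reduced equations.}
Let $(\mu,\alpha)$ be an equilibrium over some basis. Put
\[
\xi=\Xi(\mu_T),\qquad\delta=R_3(T,\mu_T),\qquad\zeta=\zeta(\mu_T),\qquad D_t=D(t,\mu_t).
\]
By Lemma \ref{le:weak}, equation \eqref{eq:pontryagin} holds. Its first coordinate is the equation of Lemma \ref{le:exact}, with $F_t=F(t,\mu_t)$ and $G=G(\mu_T)$. Its second coordinate is the equation of Lemma \ref{le:machine}, with $p_t=m(\mu_t)$ and input $\xi$. The other coordinates of $\alpha$ vanish. These lemmas give $m(\mu_t)=B_t$, so \eqref{eq:machine} applies.

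Lemma \ref{le:exact} also gives $R_1(t,\mu_t)=\int_0^t\E_s[\zeta]ds$. This lies in $[-1,1]$, where $\tau$ is the identity. Using \eqref{eq:observer}, we obtain
\begin{equation}\label{eq:reduced}
\xi=\tau\Bigl(\int_b^Th_1(t)\,\E_t[\zeta]\,dt\Bigr),\qquad\delta=\int_0^a\E_t\Bigl[\int_t^ah_0(s)D_s\,ds\Bigr]dt.
\end{equation}
In particular $\delta$ is nonnegative and $\G_a$-measurable. The integrand defining $\delta$ is a nonnegative c\`adl\`ag supermartingale. If it starts at $0$ it stays there, and otherwise its integral is positive. Thus
\begin{equation}\label{eq:G0}
\{\delta>0\}\in\G_0.
\end{equation}

\textit{Second step: A positive defect enforces the instruction.}
The events $\Omega_l=\{\delta_{l+1}<\delta\le\delta_l\}$, $l\ge1$, lie in $\G_a$ and partition $\{\delta>0\}$. On $\Omega_l$ we have $\vartheta_l(\delta)>0$, and $\vartheta_n(\delta)=0$ for $n\notin\{l,l+1\}$. So on $\Omega_l$,
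\[
\zeta=(1-\chi)\xi+\chi V,
\]
where $\chi\in(0,1]$ is $\G_a$-measurable and $V$ is a convex combination of $V_l(\xi,\mu^2_T)$ and $V_{l+1}(\xi,\mu^2_T)$. By \eqref{eq:machine}, $|V-Y_l|\le|Y_{l+1}-Y_l|+1/l$. As $\beta$ is independent of $\G_a$, this gives $\E_a|V-Y_l|\le o_l$ on $\Omega_l$.

Since $Y_l$ is admissible, $Y_l=\tau(\int_b^Th_1\E_t[Y_l]dt)$. Subtracting this from \eqref{eq:reduced}, we find on $\Omega_l$ that
\[
\E_a|\xi-Y_l|\le\E_a|\zeta-Y_l|\le(1-\chi)\,\E_a|\xi-Y_l|+\chi\,o_l.
\]
Hence $\E_a|\xi-Y_l|\le o_l$ there. Now use \eqref{eq:lipschitz} and the independence of $Z_j(Y_l)$ from $\G_a$ to get
\begin{equation}\label{eq:key}
\sum_j2^{-j}\bigl(\E_a[Z_j(\xi)]\bigr)^+\le e_l\le\delta_{l+1}<\delta\qquad\text{on }\Omega_l.
\end{equation}

\textit{Third step: The defect vanishes.}
For $s\le a$, the estimate \eqref{eq:machine} and Jensen's inequality give
\[
D_s\le\sum_j2^{-j}\Bigl(\int_0^s\E_t[Z_j(\xi)]\,dt\Bigr)^+\le\int_0^a\E_t\Bigl[\sum_j2^{-j}\bigl(\E_a[Z_j(\xi)]\bigr)^+\Bigr]dt.
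\]
By \eqref{eq:G0} and \eqref{eq:key}, it follows that $\E[1_{\{\delta>0\}}D_s]\le a\,\E[\delta]$. Then \eqref{eq:reduced} and \eqref{eq:G0} yield
\[
\E[\delta]=\E[1_{\{\delta>0\}}\delta]\le a\int_0^a\E[1_{\{\delta>0\}}D_s]\,ds\le a^3\,\E[\delta].
\]
Since $a<1$, we conclude that $\delta=0$. By continuity, $D_t=0$ on $[0,a]$. Thus $I_j(t,\mu^2_t)\le1/j$ for all $j$ and $t\le a$. Along the infinitely many indices $n$ with $Z_n=Z_j$, we have
\[
I_n(t,\mu_t^2)\to\int_0^t\E_s[Z_j(\xi)]\,ds,\qquad t\in[0,T].
\]
This proves \eqref{eq:constraints} and the measurability statement.

\textit{Fourth step: Admissibility.}
As $\delta=0$, we have $\zeta=\xi$, which gives the formula for $S$. Put $\bar\xi=\int_b^Th_1\E_t[\xi]dt$, so that $\xi=\tau(\bar\xi)$. Then
\[
\E[\xi^2]\le\E[\bar\xi^2]\le\int_b^Th_1(t)\,\E\bigl[(\E_t[\xi])^2\bigr]dt\le\E[\xi^2].
\]
Equality holds throughout. The first equality forces $|\bar\xi|\le1$, hence $|\xi|\le1$. The last forces $\E_t[\xi]=\xi$ for almost every $t>b$, so $\xi$ is $\G_b$-measurable by right-continuity.

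\textit{Conclusion.}
We have shown that $\alpha^2$ solves the equation of Lemma \ref{le:machine} with $p=B$ and input $\xi$, and that $\alpha^1$ solves the equation of Lemma \ref{le:exact} with
\begin{equation}\label{eq:inputs}
F_t=\epsilon\Bigl(0,\ \tfrac12h_1''(t)\int_0^t\E_s[\xi]\,ds,\ 0\Bigr),\qquad G=\epsilon(\xi,0,0).
\end{equation}
So $\xi$ determines the equilibrium.

Conversely, let $\xi$ be admissible and satisfy \eqref{eq:constraints}. Define $\alpha^1$ and $\alpha^2$ by these two equations, put $\alpha^k=0$ for $k\ge3$, and let $\mu$ be the resulting flow. Then $m(\mu_t)=B_t$. By \eqref{eq:machine} and \eqref{eq:constraints}, $I_j(t,\mu^2_t)\le1/j$ on $[0,a]$, so $h_0(t)D(t,\mu_t)=0$ for all $t$. Lemma \ref{le:exact} and \eqref{eq:observer} give
\[
R_1(t,\mu_t)=\int_0^t\E_s[\xi]\,ds,\qquad R_2(T,\mu_T)=\int_b^Th_1\,\E_t[\xi]\,dt=\xi,\qquad R_3(T,\mu_T)=0.
\]
Hence $\Xi(\mu_T)=\zeta(\mu_T)=\xi$, and the coefficients \eqref{eq:inputs} coincide with $F(t,\mu_t)$ and $G(\mu_T)$. Thus \eqref{eq:pontryagin} holds with $\Phi=D_xf$ and $\Psi=D_xg$, and $\mu$ is an equilibrium.\qed

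\section{Prescribing laws and filtrations}\label{se:proofs}

\subsection{Proof of Theorem \ref{th:sets}}
\textit{Proof that (1) implies (2).}
All laws in $\M$ are carried by the closed set of paths $(\beta,I)$ that start at $0$ and have $I$ $1$-Lipschitz. Consider on this set the functions $\Gamma_i(\beta)$ and $-\int_a^bh'I\,dt$, $h\in\mathcal D$. They are bounded and continuous, and they separate points. So they define a continuous injection into a countable product of compact intervals. The induced map on laws is affine, continuous and injective, and the image of $K$ is compact and convex.

Let $Z_1,Z_2,\dots$ list the rational polynomials in these functions, and let $c_j=\max_{Q\in K}\int Z_j\,dQ$. By the Hahn--Banach and Stone--Weierstrass theorems,
\begin{equation}\label{eq:support}
K=\Bigl\{Q\in\M:\int Z_j\,dQ\le c_j\text{ for all }j\Bigr\}.
\end{equation}
When $I_t=\int_a^t\E_s[\xi]ds$, we have $-\int h'I\,dt=\int h\,\E_t[\xi]dt$. We may thus regard each $Z_j$ as an element of $\A_0$.

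Given $Q\in K$, take a filtration carrying a pair $(\beta,M)$ that represents $Q$. Over the associated basis, $\xi=M_b$ is admissible and $\E_t[\xi]=M_t$ on $[a,b]$. For $t<a$, independence gives $\E_t[Z_j(\xi)]=\int Z_jdQ\le c_j$, so $\xi$ satisfies \eqref{eq:constraints}. As $K$ is nonempty, Theorem \ref{th:selection} provides a game, and each $Q\in K$ is the law of \eqref{eq:observable} in one of its equilibria. Conversely, in any equilibrium of this game the law of \eqref{eq:observable} lies in $\M$, with $M_t=\E_t[\xi]$. Taking expectations in \eqref{eq:constraints} and using \eqref{eq:support} shows that it lies in $K$. Lemma \ref{le:weak}(2) completes the argument.

\textit{Proof that (2) implies (1).}
The set $K$ is nonempty by \cite[Theorem 3.2]{CDL}. Given two equilibria, choose between their bases by a coin toss revealed at time $0$. The result is an equilibrium, so $K$ is convex. For compactness we use the limit theorem of Lacker and its converse \cite[Section 2]{La16}, which apply to standard games. For any sequence of open-loop $\varepsilon_N$-Nash equilibria with $\varepsilon_N\to0$, the laws of $(B,\mu^N)$ are relatively compact, and each limit point comes from a weak MFG solution. Every weak MFG solution is the limit of such a sequence. By a diagonal argument, the set of laws of $(B,\mu)$ under weak MFG solutions is compact. So is its continuous image $K$.\qed

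\subsection{Proof of Theorem \ref{th:filtrations}}
\textit{First step: The game.}
Choose $\xi^\star$ with values in $[-1,1]$ that generates $\EE_b$ up to null sets. It is admissible over the associated basis. By induction each $Z(\xi^\star)$ is $\EE_b$-measurable, so $\E_t[Z(\xi^\star)]=c_Z:=\E[Z(\xi^\star)]$ for $t<a$. Apply Theorem \ref{th:selection} to all pairs $(Z,c_Z)$ with $Z\in\A_0$. As $\A_0=-\A_0$, the constraints \eqref{eq:constraints} become
\begin{equation}\label{eq:equalities}
\E_t[Z(\xi)]=c_Z,\qquad t<a,\ Z\in\A_0.
\end{equation}
In every equilibrium, $B_t=m(\mu_t)$ is adapted to $\FF^\mu$. So is each martingale $N^Z_t:=\E_t[Z(\xi)]$, as it is the right derivative of an adapted process.

The input $\xi^\star$ defines an equilibrium over $\HH$. Polynomials in $\xi^\star$ are dense in $L^2(\EE_b)$. Hence, for $t\in[a,b]$ and any $\EE_t$-measurable $Y\in L^2$, the variable $Y=\E_t[Y]$ is $\F^\mu_t$-measurable. Thus $\FF^\mu=\HH$ for this equilibrium.

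\textit{Second step: The law of the forecasts.}
Take any equilibrium $\mu$ over any basis, and let $\mathbf Z=(Z(\xi))_{Z\in\A_0}$. Its coordinates are bounded and $\A_0$ is closed under products. By \eqref{eq:equalities}, $\mathbf Z$ therefore has a law that does not depend on the equilibrium, and it is independent of $\G_{a-}$. The path $\beta$ is a function of $\mathbf Z$. Since $\mathbf Z$ is $\G_b$-measurable, the three variables
\[
B^-:=(B_t)_{t\le a},\qquad\mathbf Z,\qquad B^+:=(B_t-B_b)_{t\ge b}
\]
are independent. The martingale $N^Z$ equals $c_Z$ on $[0,a)$ and $Z(\xi)$ on $[b,T]$. On $[a,b)$ it is determined by the integrals $\int hN^Zdt$, $h\in\mathcal D$, which are coordinates of $\mathbf Z$. Hence $N=(N^Z)_{Z\in\A_0}$ is a fixed measurable function of $\mathbf Z$, and the law of $(B,N)$ is the same in all equilibria.

\textit{Third step: Immersion.}
Let $\GG'$ be the usual augmentation of the filtration of $(B,N)$. Products $\Pi=\phi(B^-)Z(\xi)\psi(B^+)$, with $\phi,\psi$ bounded and $Z\in\A_0$, span a dense subspace of $L^2(\G'_T)$. By the independence properties above,
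\[
\E_t[\Pi]=\E[\phi(B^-)|\F^B_t]\;N^Z_t\;\E[\psi(B^+)|\F^B_t]
\]
in each of the cases $t<a$, $a\le t\le b$ and $t>b$. This is $\G'_t$-measurable, so $\GG'$ is immersed in $\GG$.

\textit{Conclusion.}
By immersion, the values $Z(\xi)$ and their forecasts are the same over $\GG'$ as over $\GG$. So $\xi$ is admissible and satisfies \eqref{eq:equalities} over $\GG'$, where it defines an equilibrium. Immersion persists after adjoining $(X_0,W)$, so this equilibrium solves \eqref{eq:pontryagin} over $\GG$ as well. By the injectivity in Theorem \ref{th:selection}, it is $\mu$. Hence $\FF^\mu=\GG'$, which proves (3).

Finally, the basis $\GG'$ is the pullback of the canonical basis on the path space of $(B,N)$, and $\xi=N^\xi_T$. By injectivity again, $(\mu,\alpha)$ is the pullback of one fixed equilibrium on that canonical basis. So the law of $(X_0,W,B,N,\alpha)$ is unique. It determines the law of the weak MFG solution, which proves (1) and (2).\qed

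\section{Counterexamples and finite-player games}\label{se:counterexamples}

\subsection{Nonexistence of sunspot equilibria}
Call a basis a \emph{sunspot basis} if $\GG$ is the usual augmentation of the filtration of a c\`adl\`ag process $\Sigma$ in $\R^\N$ with independent increments. The initial value of $\Sigma$ may be random, and the increments need not be stationary. This allows countably many Wiener and Poisson processes, and independent public lotteries at countably many dates.

\begin{corollary}\label{co:sunspots}
There is a standard game that has exactly one weak MFG solution and has no equilibrium over any sunspot basis.
\end{corollary}

We use a non-standard filtration in the sense of Vershik. The chain below is a version of Tsirelson's finite field construction, and the coupling argument is the usual one; see Ceillier and Leuridan \cite{CL}.

\begin{proof}
Let $q_n=2^{2^{n+1}}$, and let $E_n$ be the plane over the field with $q_n$ elements. Since $|E_{n+1}|=q_n^4$, we may identify $E_{n+1}$ with the set of graphs in $E_n$ of polynomials of degree at most $3$. Each graph has $q_n$ points, and two distinct graphs share at most three. A uniform point on a uniform graph is uniform in $E_n$. So there is a sequence $(Q_n)_{n\ge1}$ such that, given $Q_{n+1},Q_{n+2},\dots$, the point $Q_n\in E_n$ is uniform on the graph $Q_{n+1}$. Take $\beta$ independent of this sequence, and times $b>t_1>t_2>\cdots$ decreasing to $a$. Apply Theorem \ref{th:filtrations} to
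\[
\EE_t=\sigma(\beta_s:s\le t)\vee\sigma(Q_n:t_n\le t).
\]

Suppose the game has an equilibrium over a sunspot basis. By the three parts of that theorem, there are $\G_{t_n}$-measurable variables $Q_n$ such that, given $\G_{t_{n+1}}$, the point $Q_n$ is uniform on $Q_{n+1}$. Let $\Delta_\infty=(\Sigma_t)_{t\le a}$ and $\Delta_n=(\Sigma_t-\Sigma_{t_{n+1}})_{t\in[t_{n+1},t_n]}$. These are independent. The completed filtration of $\Sigma$ is right-continuous by Kolmogorov's zero-one law, and $\Sigma$ is right-continuous at $a$. Hence each $Q_k$ is almost surely a function of $(\Delta_k,\Delta_{k+1},\dots,\Delta_\infty)$.

Let $Q^n_k$ be the same function after the $\Delta_i$ with $n\le i<\infty$ have been replaced by independent copies. We can approximate $Q_1$ by functions of finitely many $\Delta_i$, so $P(Q^n_1=Q_1)\to1$. On the other hand, $Q^n_n$ does not involve $\Delta_n$, so $P(Q^n_n=Q_n)\le1/q_n$. For $k<n$, the increment $\Delta_k$ is independent of the $\Delta_i$ with $i>k$ and of their copies. Given these, $Q_k$ is uniform on $Q_{k+1}$, while $Q^n_k$ lies on $Q^n_{k+1}$. Therefore
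\[
P(Q^n_k=Q_k,\ Q^n_{k+1}\ne Q_{k+1})\le3/q_k.
\]
Summing gives $P(Q^n_1=Q_1)\le\sum_k3/q_k<1/2$, a contradiction.
\end{proof}

\subsection{Nonexistence of a separable universal basis}

\begin{corollary}
For every basis with $L^2(\G_T)$ separable, some standard game has no equilibrium over it.
\end{corollary}

\begin{proof}
The spaces $L^2(\G_t)\ominus L^2(\G_{t-})$ are mutually orthogonal, so $\G_{t_0}=\G_{t_0-}$ for some $t_0\in(a,b)$. Apply Theorem \ref{th:filtrations} to the filtration of $\beta$ and an independent fair coin revealed at $t_0$. An equilibrium over the given basis would yield a $\G_{t_0}$-measurable fair coin. By immersion it would be independent of $\G_{t_0-}$, which is impossible.
\end{proof}

\subsection{Noise created by finite-player games}
Consider the $N$-player game of the introduction, with independent initial states of law $\lambda$ and controls in a ball as in Lemma \ref{le:weak}(3).

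\begin{corollary}
Take the game of Theorem \ref{th:filtrations}. For every sequence of open-loop or closed-loop $\varepsilon_N$-Nash equilibria with $\varepsilon_N\to0$, the flows $\mu^N$ converge in law in $C([0,T];\P(\R^d))$ to the flow that generates $\HH$.
\end{corollary}

\begin{proof}
The flows are tight, and every limit point is the law of the flow of a weak MFG solution. In the open-loop case this is the theorem of \cite{La16} quoted above. In the closed-loop case it is the main theorem of Lacker and Le Flem \cite{LLF}, together with the equivalence of solution concepts in \cite[Section 6]{LLF}. Their assumptions hold because the rewards are bounded and continuous, the control set is compact and convex, the drift is the control, the control cost is convex, and the volatilities are the identity. Lemma \ref{le:weak}(3) and Theorem \ref{th:filtrations}(1) identify the limit.
\end{proof}

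For example, let $(\EE_t)$ be generated by $\beta$ and an independent Poisson process. The finite games are driven by Wiener processes only. Yet along every sequence of approximate equilibria, the limiting flow carries an adapted Poisson process independent of $B$.

\appendix

\section{Equilibria and weak MFG solutions}\label{ap:weak}

In \cite[Definition 3.1]{CDL}, a weak MFG solution consists of Wiener processes $B$ and $W$, a relaxed control $\Lambda$ with state $X$, and an adapted random law $\bar\mu$ on the path space of $(W,\Lambda,X)$. The variables $X_0$, $W$ and $(B,\bar\mu)$ are independent, and $\bar\mu=\Law(W,\Lambda,X\,|\,B,\bar\mu)$. The flow $\mu_t$ is the law of $X_t$ under $\bar\mu$. The control is \emph{compatible}: its past at time $t$ is conditionally independent of $(X_0,W,B,\bar\mu)$ given the past of these variables. Finally, $\Lambda$ is optimal among compatible relaxed controls on all spaces where $(X_0,W,B,\bar\mu)$ has the same law. The basis generated by the solution is the usual augmentation of the filtration of $(B,\bar\mu)$.

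\begin{proof}[Proof of Lemma \ref{le:weak}]
Fix a basis and an adapted flow $\mu$. With $\mu$ frozen, the first equation in \eqref{eq:pontryagin} is a contraction with constant at most $1/2$, by Assumption S. Let $\alpha^\circ$ be its solution and $X^\circ$ its state. Thus $\alpha^\circ_t=\E[P_t|\F_t]$, where
\[
P_t=\int_t^TD_xf(s,X^\circ_s,\mu_s)\,ds+D_xg(X^\circ_T,\mu_T).
\]
Let $\Lambda$ be a compatible relaxed control with barycenter $\alpha$. We may assume that it has a finite second moment, as otherwise its reward is $-\infty$. Expand the reward around $\alpha^\circ$. The linear term is $\E\int_0^T(P_t-\alpha^\circ_t)\cdot(\alpha_t-\alpha_t^\circ)dt$, which vanishes by compatibility. Since $|X_t-X^\circ_t|^2\le T\int_0^T|\alpha_s-\alpha^\circ_s|^2ds$, Assumption S gives
\begin{equation}\label{eq:concavity}
J(\Lambda)\le J(\alpha^\circ)-\frac14\E\int_0^T|\alpha_t-\alpha^\circ_t|^2dt-\frac12\E\int_0^T\!\!\int|e-\alpha_t|^2\Lambda_t(de)\,dt.
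\end{equation}
So $\alpha^\circ$ is the only optimizer, even among relaxed controls. Passing to a right-continuous filtration changes $\E[P_t|\F_t]$ for at most countably many $t$, and so has no effect. This proves (1) and the first part of (2). It also proves (3), as $\alpha^\circ$ takes values in the ball.

Conversely, given an equilibrium, put $\Lambda_t=\delta_{\alpha_t}$ and $\bar\mu=\Law(W,\Lambda,X\,|\,\G_T)$. The adaptedness, independence and consistency conditions are immediate. Let $(\phi_n)$ be an orthonormal basis of $L^2(\sigma(X_0,W_s:s\le t))$. On the product space, $A_t=\int_0^t\alpha_sds$ has the expansion $\sum_n\E[A_t\phi_n|\G_T]\,\phi_n$. Its coefficients are integrals against $\bar\mu$ of functions of the paths up to time $t$. Hence $\alpha$ has a version adapted to the filtration of $(X_0,W,B,\bar\mu)$, and in particular it is compatible. By the tower property it solves \eqref{eq:pontryagin} in that filtration, so it is optimal by \eqref{eq:concavity}.
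\end{proof}

\section{Density of Brownian inputs}\label{ap:density}

Related density results appear in \cite[Appendix C]{CDL} and \cite{BL} for the weak topology, and in \cite{BBPSZ} for the adapted topology. We need to keep the given Wiener process and to move slowly in $L^1$, so we include a proof.

\begin{proof}[Proof of Lemma \ref{le:density}]
\textit{First step: Discretization.}
The grid of level $n$ consists of the points $t_k=a+k2^{-n}(b-a)$, $0\le k\le2^n$. Let $\lceil t\rceil$ be the first grid point not less than $t$. Obtain $Z^n$ from $Z\in\A_0$ by replacing every $B_t$ by $B_{\lceil t\rceil}$ and every $\E_t$ by $\E_{\lceil t\rceil}$. For a bounded martingale $N$, orthogonality of increments gives
\[
\int_a^b\E|N_{\lceil t\rceil}-N_t|^2dt\le2^{-n}(b-a)\,\E[N_b^2].
\]
By induction on $Z$, uniformly over bases and inputs,
\begin{equation}\label{eq:discretization}
\|Z(\xi)-Z^n(\xi)\|_{L^2}\le C'_Z2^{-n/2}.
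\end{equation}

\textit{Second step: Simulation on Wiener space.}
Over the basis of $\xi^\star$, for $1\le k\le2^n$, let $U_k$ list the increment $\Delta_k=B_{t_k}-B_{t_{k-1}}$ and the variables $\E_{t_k}[Z^n(\xi^\star)]$, $Z\in\A_0$. As $\xi^\star$ is admissible, $U_{2^n}$ lists the variables $Z^n(\xi^\star)$ themselves, including $\xi^\star$. The increment $\Delta_k$ is independent of $U_1,\dots,U_{k-1}$. By \cite[Lemma 3.22]{Ka}, the conditional law of $U_k$ given $(U_1,\dots,U_{k-1},\Delta_k)$ is the image of the uniform law on $[0,1]$ under $u_k(U_1,\dots,U_{k-1},\Delta_k,\cdot)$, for some Borel map $u_k$.

Now work over the basis generated by $B$ alone. Consider the first coordinate of the Brownian bridge on $[t_{k-1},t_k]$. Let $\upsilon_k$ be a uniform variable that is a function of its value at the midpoint. Define recursively
\[
U'_k=u_k(U'_1,\dots,U'_{k-1},\Delta_k,\upsilon_k).
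\]
Then $(U',\Delta)$ has the law of $(U,\Delta)$. Moreover, $U'_k$ is $\G_{t_k}$-measurable, and the conditional law of $U'$ given $\G_{t_k}$ depends only on $U'_1,\dots,U'_k$. So each $Z$-coordinate of $U'$ is a $(\G_{t_k})$-martingale.

Let $\xi_n$ be the $\xi$-coordinate of $U'_{2^n}$. The relations defining the $Z^n$ hold among the coordinates of $U$, hence among those of $U'$. By induction, $Z^n(\xi_n)$ is the $Z$-coordinate of $U'_{2^n}$. Thus $\E[Z^n(\xi_n)]=\E[Z^n(\xi^\star)]$, and \eqref{eq:discretization} gives $\E[Z(\xi_n)]\to\E[Z(\xi^\star)]$. Note that $\xi_n$ depends only on the values of $\beta$ on the grid of level $n+1$.

\textit{Third step: Interpolation.}
Let $\upsilon$ be a uniform variable taken in the same way from the first interval of the grid of level $n+2$. For $s\in[0,1]$, set
\[
\xi_{n+s}=\xi_{n+1}1_{\{\upsilon\le s\}}+\xi_n1_{\{\upsilon>s\}}.
\]
The variable $\upsilon$ is known at every point of that grid after $a$. Therefore
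\[
Z^{n+2}(\xi_{n+s})=Z^{n+2}(\xi_{n+1})1_{\{\upsilon\le s\}}+Z^{n+2}(\xi_n)1_{\{\upsilon>s\}}.
\]
The two functionals on the right depend only on the values of $\beta$ on that grid, so they are independent of $\upsilon$. By \eqref{eq:discretization},
\[
\E[Z(\xi_{n+s})]=s\,\E[Z(\xi_{n+1})]+(1-s)\,\E[Z(\xi_n)]+O(2^{-n/2}).
\]
Hence $\E[Z(\xi_r)]\to\E[Z(\xi^\star)]$ as the real parameter $r$ tends to infinity, and $\E|\xi_r-\xi_{r'}|\le2|r-r'|$.

The $\Gamma_i$ generate $\sigma(\beta)$, so we may choose $Y_l$ of the required form with $\E|Y_l-\xi_{\sqrt l}|\le1/l$. Both conclusions follow, the second by \eqref{eq:lipschitz}.
\end{proof}

\end{document}
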